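\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\les}{\lesssim}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vt}{\vartheta}
\newcommand{\vep}{\varepsilon}
\newcommand{\ove}{\overline}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\title[Low regularity for a system of QDNLS]{Low regularity well-posedness for a system of quadratic derivative nonlinear Schr\"odinger equations}
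\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B30}
\keywords{Derivative nonlinear Schr\"odinger system; well-posedness; paradifferential flow; Loomis--Whitney inequality}

\begin{document}

\begin{abstract}
We study the laser-plasma model of M.~Colin and T.~Colin on $\R^d$ in the case where two dispersion coefficients coincide, so that the flow map is not $C^2$.
Akase proved local well-posedness in $H^s$ for $s>(d+1)/2$.
We lower this to $s>s_d$, where $s_1=1/2$, $s_2=(\sqrt5-1)/2$, $s_3=(\sqrt{17}-1)/4$, and $s_d$ is the scaling exponent $d/2-1$ for $d\ge4$.
On bounded subsets of $H^s$ the flow is Lipschitz continuous for the $L^2$ distance, and we show that this fails for every $s<s_d$.
For $d\le 3$ the result covers the energy space and yields global solutions.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the initial value problem
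\begin{equation}\label{CC}
\left\{\begin{aligned}
&(i\pa_t+\alpha\Delta)u=-(\na\cdot w)v,\\
&(i\pa_t+\beta\Delta)v=-(\na\cdot\ove w)u,\\
&(i\pa_t+\gamma\Delta)w=\na(u\cdot\ove v),\\
&(u,v,w)|_{t=0}=(u_0,v_0,w_0)
\end{aligned}\right.
\end{equation}
for three functions $u,v,w:[0,T]\times\R^d\to\C^d$.
The coefficients $\alpha,\beta,\gamma$ are nonzero real numbers, and $F\cdot G=\sum_jF_jG_j$.
We write $\bu=(u,v,w)$, $\ch^s=H^s(\R^d;\C^{3d})$, and $\ch^\infty=\bigcap_s\ch^s$.

The model comes from the work of Colin and Colin \cite{CC} on laser-plasma interaction.
It is invariant under $\bu\mapsto\lambda\bu(\lambda^2t,\lambda x)$, so its scaling exponent is $\frac d2-1$.
If $(\alpha-\gamma)(\beta+\gamma)\ne0$, it can be solved by iteration; see Hirayama \cite{H}, Hirayama and Kinoshita \cite{HK}, and Hirayama, Kinoshita, and Okamoto \cite{HKO21}.
If this product vanishes, the flow map is not $C^2$ in any $\ch^s$ \cite{H}.
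For $\beta+\gamma=0$, Kondo and Okamoto \cite{KO} recently found data in $\ch^s$, $s>\frac d2+1$, that admit no solution.

The remaining case is
\begin{equation}\label{case}
\alpha=\gamma,\qquad\beta+\gamma\ne0 .
\end{equation}
Here Hirayama, Kinoshita, and Okamoto \cite{HKO22} obtained well-posedness for $s>\frac d2+3$ from a modified energy, with a smallness condition unless $\beta\gamma>0$.
Akase \cite{A} used short-time Fourier restriction norms to reach $s>\frac{d+1}2$ for data of any size.
To our knowledge this is the best result so far.
It lies $\frac32$ derivatives above scaling, and it does not include the energy space $\ch^1$ in any dimension.

Define
\[
s_1=\frac12,\qquad s_2=\frac{\sqrt5-1}2,\qquad s_3=\frac{\sqrt{17}-1}4,\qquad s_d=\frac d2-1\quad(d\ge4).
\]
For $d\le4$, $s_d$ is the positive root of $2s^2+(4-d)s-2=0$.
Our main theorem reads as follows.

\begin{thm}\label{main}
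Assume \eqref{case}, and let $d\ge1$ and $s>s_d$.
For every $R>0$ there is $T\in(0,1]$ such that the following holds for data in the ball $\{\|\bu_0\|_{\ch^s}\le R\}$.
\begin{enumerate}
\item[(i)] There is a solution $\bu\in C([0,T];\ch^s)$ of \eqref{CC} such that $v$ belongs to the Bourgain space $X^{s,b}_T$ for some $b>\frac12$. It is the only solution with this property.
\item[(ii)] The map $\bu_0\mapsto\bu$ is continuous from the ball to $C([0,T];\ch^s)$. If $\bu_0\in\ch^\sigma$ with $\sigma>s$, then $\bu\in C([0,T];\ch^\sigma)$.
\item[(iii)] There is $C_0=C_0(R)$ such that any two of these solutions satisfy
\begin{equation}\label{lip}
\sup_{0\le t\le T}\|\bu(t)-\bu'(t)\|_{L^2}\le C_0\|\bu_0-\bu_0'\|_{L^2}.
\end{equation}
\end{enumerate}
\end{thm}

The space $X^{s,b}_T$ is recalled in Subsection \ref{spaces}.
In the range $s>\frac{d+1}2$ of \cite{A} the condition on $v$ can be dropped; see Remark \ref{uncond}.
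For $d\ge4$ the theorem covers all subcritical exponents.
For $d\le3$ we have $s_d<1$, and the conservation laws give global solutions.

\begin{cor}\label{global}
Assume \eqref{case} and $\beta\gamma>0$, and let $s\ge1$.
If $d=1$, then \eqref{CC} is globally well-posed in $\ch^s$.
If $d=2,3$, the same is true for data such that $\|\bu_0\|_{L^2}^{4-d}\|\na\bu_0\|_{L^2}^{d-2}$ is sufficiently small.
\end{cor}

In no dimension does Theorem \ref{main} hold with a smaller exponent.

\begin{thm}\label{sharp}
Assume \eqref{case}, and let $d\ge1$ and $s<s_d$.
There are no $R,T,C_0>0$ such that all $\bu_0\in\ch^\infty$ with $\|\bu_0\|_{\ch^s}\le R$ have solutions in $C([0,T];\ch^\infty)$ and these solutions satisfy \eqref{lip}.
\end{thm}

Two questions are not answered here.
We do not treat the endpoint $s=s_d$.
Also, Theorem \ref{sharp} disproves the Lipschitz estimate, which is a usual part of quasilinear well-posedness \cite{IT1}, but it does not exclude a merely continuous flow below $s_d$.

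The exponent has the following origin.
A component of $v$ of frequency $M$ acts on the components of $(u,w)$ of frequency $N\gg M$ as a Hermitian potential of size $N|v|$.
If $N|v|\sim M^2$ on a tube of length $N$ and width $M^{-1}$, it confines $(u,w)$ to that tube for a unit time.
Such a waveguide is bounded in $H^s$ when $M^{2s+5-d}\les N$.
A confined wave of $L^2$ norm $N^{-s}$ emits a $v$-wave which is larger than itself by the factor $N^{1/2-s}M^{(d-1)/2}$.
For $d\le3$ this factor is bounded for all such $M$ precisely when $s\ge s_d$.

For the proof of Theorem \ref{main}, we put the low frequencies of $v$ into the linear flow.
We construct no parametrix for this flow and use no Strichartz estimate.
Instead we show that the mass of a solution in each small frequency cube is transported up to an integrable source.
The trilinear estimate follows from these transport equations alone, and it controls the sources in turn.

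Several ideas are borrowed.
The use of density-flux identities for a paradifferential flow follows Ifrim and Tataru \cite{IT2}, and our bilinear estimate is the one-dimensional interaction argument found, for example, in \cite{PV}.
The Loomis--Whitney inequality was applied to \eqref{CC} on the Fourier side in \cite{HK,HKO21}.
We apply it in physical space, adapting Guth's proof \cite{G} of the multilinear Kakeya inequality of \cite{BCT} to densities with sources.
Related inequalities for fields with integrable divergence appear in \cite{S,DP}.
The induction on the frequency scale is in the spirit of Bourgain and Guth \cite{BG}.
Finally, an integration by parts in time takes the place of the correction terms of \cite{HKO22,A}.

Section 2 fixes the notation and the function spaces.
Section 3 derives Theorem \ref{main} and Corollary \ref{global} from the nonlinear estimates, and Section 4 reduces these to a trilinear estimate.
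Section 5 proves multilinear estimates for transported densities.
Section 6 applies them to the paradifferential flow and proves the trilinear estimate.
Theorem \ref{sharp} is proved in Appendix A.

\section{Preliminaries}
\begin{dfn}
Let $s>\max\{\frac12,\frac d2-1\}$.
A solution of \eqref{CC} is a function $\bu\in C([0,T];\ch^s)\cap C^1([0,T];\ch^{s-2})$ which satisfies the equations in $\ch^{s-2}$.
\end{dfn}
The nonlinear terms make sense because multiplication maps $H^{s-1}\times H^s$ to $H^{s-2}$ for such $s$.

The substitution $\bu\mapsto-\ove\bu$ changes the signs of $\alpha,\beta,\gamma$.
After rescaling time and amplitude, we may therefore assume
\[
\alpha=\gamma=1,\qquad\beta\ne0,-1 .
\]
Put $U=(u,w)$ and $\cA(v)U=(-(\na\cdot w)v,\na(u\cdot\ove v))$.
The first and third equations become
\begin{equation}\label{Ueq}
(i\pa_t+\Delta)U=\cA(v)U .
\end{equation}
The operator $\cA(v)$ is symmetric, since
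\begin{equation}\label{sym}
\im\big(\ove U\cdot\cA(v)U\big)=-\na\cdot\im\big((v\cdot\ove u)w\big).
\end{equation}
If $v$ is continuous in time with values in $H^\infty$, the energy method shows that \eqref{Ueq} has a unitary propagator on $L^2$ which preserves every $H^k$.

\subsection{Notation}
Throughout, $I=[0,T]$ with $T\le1$, and $C_TH^s=C(I;H^s)$.
For $N\in\{1,2,4,\dots\}$, $P_N$ is the Littlewood--Paley projection to $N/2\le|\xi|\le2N$.
The multiplier $\tilde P_N$ has a smooth symbol equal to $1$ on $N/3\le|\xi|\le3N$ and supported in $N/4\le|\xi|\le4N$.
For $N=1$ the lower bounds are omitted.
We fix a radial bump function $\eta$ equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$.
An \emph{average} of a family of functions is their integral against a measure of total variation $O(1)$.

Take a real $p\in C_c^\infty((-1,1)^d)$ whose integer translates sum to $1$.
For $\theta\ge1$ and $q\in\theta\Z^d$, put $\Pi^\theta_q=p((D-q)/\theta)$.
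Let $k_\theta(x)=c_d\theta^d\langle\theta x\rangle^{-d-1}$, normalized to have integral $1$.
Convolutions are taken in $x$ unless otherwise stated.
For $\vt\le\theta$,
\begin{equation}\label{k}
k_\theta*k_\vt\sim k_\vt,\qquad k_\theta\le(\theta/\vt)^dk_\vt,\qquad|\na k_\theta|\les\theta k_\theta .
\end{equation}
Thus, if $\rho\ge0$, the function $W=(k_\vt*\rho)^{1/2}$ is essentially constant at scale $\vt^{-1}$, and $k_\theta*W\sim W$.
If $\widehat{F_q}$ is supported in $|\xi-q|\les\theta$ for each $q\in\theta\Z^d$, then
\begin{gather}
|F_q|+\theta^{-1}|(\na-iq)F_q|\les k_\theta*|F_q|\le(k_\theta*|F_q|^2)^{1/2},\label{bern}\\
k_\theta*\Big|\sum_qF_q\Big|^2\les\sum_qk_\theta*|F_q|^2,\qquad\sum_q|\Pi_q^\theta F|^2\les k_\theta*|F|^2 ,\label{orth}
\end{gather}
where $F$ is arbitrary.
These are the standard local forms of Bernstein's inequality and of Plancherel's theorem.
We use \eqref{k}--\eqref{orth} freely.

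Until the appendix we fix $s>s_d$ and put $a=\min\{s,1\}\in(\frac12,1]$.
To a frequency $N$ we associate
\[
K=N^\vep,\qquad\nu=\nu_N=N^{1-2\vep},\qquad\theta_0=N^{a/(2+a)},\qquad\Gamma(\theta)=N^{a-1-\delta_0}\theta^{s-a}.
\]
Note that $\Gamma$ is nondecreasing.
The constant $\delta_0$ is given by the next lemma, which is where the value of $s_d$ enters.

\begin{lem}\label{expo}
There is $0<\delta_0\le\min\{\frac12,\frac13(s+1-\frac d2)\}$ such that
\begin{align*}
N^{-1/2}\theta^{(d-1)/2}&\le\Gamma(\theta)\qquad(1\le\theta\le\theta_0),\\
N^{-1/2}\theta^{(d-3)/2}(N/\theta)^{a/2}&\le\Gamma(\theta)\qquad(\theta_0\le\theta\le N).
\end{align*}
\end{lem}
\begin{proof}
If $s\ge1$, then $\theta_0=N^{1/3}$, and both left sides are at most $\theta^{d/2-2}(\theta^3/N)^{\delta_0}\le N^{-\delta_0}\theta^{s-1}$.
If $s<1$, then $d\le3$, and both are largest at $\theta=\theta_0$.
Their common value there is $N^{s-1-e}$, with $e=\frac{2s^2+(4-d)s-2}{2(2+s)}>0$.
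\end{proof}

In expressions $K^C$, the exponent $C$ depends only on $d$.
We take $\vep\le\delta_0/16$ so small that each of the finitely many such factors below is at most $N^{\delta_0/4}$.

\subsection{Function spaces}\label{spaces}
Let $\frac12<b<\min\{s,\frac34\}$, and write $H^b_t=H^b(\R;L^2(\R^d))$.
For a unitary propagator $S(t)$ with $S(0)=1$, put
\begin{align*}
\|f\|_{X[S]}&=\inf\{\|g\|_{H^b_t}:f(t)=S(t)g(t)\text{ on }I\},\\
\|F\|_{G[S]}&=\sup\Big\{\Big|\int_I\langle F,Sg\rangle_{L^2}\,dt\Big|:\|g\|_{H_t^{1-b}}\le1\Big\}.
\end{align*}
For a cutoff $\chi\in C_c^\infty(\R)$ one has $\|\chi\int_0^tg\|_{H^b_t}\les\|g\|_{H^{b-1}_t}$; see \cite[Lemma 2.1]{GTV}.
Hence $f=S(t)(f_0-i\int_0^tS^{-1}F\,dt')$ satisfies
\begin{equation}\label{lin}
\|f\|_{L^\infty_TL^2}\les\|f\|_{X[S]}\les\|f_0\|_{L^2}+\|F\|_{G[S]},
\end{equation}
with constants depending only on $b$.
For $S=e^{it\beta\Delta}$ we write $X_\beta$ and $G_\beta$, and we set
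\[
\|v\|_{X^{s,b}_T}^2=\sum_NN^{2s}\|P_Nv\|_{X_\beta}^2,\qquad\|v\|_\sigma=\sup_NN^\sigma\|P_Nv\|_{X_\beta}.
\]

Fix $B>0$.
We call $v\in C_TH^s$ \emph{admissible} if $\|v\|_s\le B$.
For such $v$ put $v_{[N]}=\sum_{M\le\nu_N/100}P_Mv$, and let $S_N^v$ be the propagator of \eqref{Ueq} with $v_{[N]}$ in place of $v$.
The corresponding spaces are denoted by $X_N[v]$ and $G_N[v]$, and
\[
\|U\|_{\sigma,v}=\sup_NN^\sigma\|P_NU\|_{X_N[v]}.
\]
If $U$ solves \eqref{Ueq}, then
\begin{equation}\label{FN}
(i\pa_t+\Delta-\cA(v_{[N]}))P_NU=F_N(v,U):=P_N\cA(v)U-\cA(v_{[N]})P_NU .
\end{equation}
Observe that $\tilde P_NF_N=F_N$.
From now on, implicit constants may depend on $d,\beta,s,\sigma,\vep,b,B$, but not on $T$ or on the frequencies.

\section{Proof of the main theorem}
The following nonlinear estimates are proved in Section 4.

\begin{lem}\label{nonlin}
If $b$ is close enough to $\frac12$, there is $\delta>0$ with the following property.
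Let $v,v'$ be admissible, and let $U,U',z\in C_TH^s$.
Then
\begin{align}
N^{\sigma+\delta}\|F_N(v,U)\|_{G_N[v]}&\les T^\delta\big(\|U\|_{\sigma,v}+\mathbf 1_{\sigma>s}\|v\|_\sigma\|U\|_{s,v}\big)\quad(\sigma\ge-s),\label{n1}\\
N^\delta\|P_N\cA(z)U'\|_{G_N[v]}&\les T^\delta\|z\|_0\|U'\|_{s,v'}.\label{n2}
\end{align}
Moreover,
\begin{equation}\label{n3}
N^{\sigma+\delta}\|P_N((\na\cdot\ove w)u')\|_{G_\beta}\les T^\delta\big(\|U\|_{\sigma,v}\|U'\|_{s,v'}+\|U\|_{s,v}\|U'\|_{\sigma,v'}\big)
\end{equation}
for $\sigma\ge s$.
For $\sigma=0$, \eqref{n3} holds with either one of the two products alone.
\end{lem}

By a \emph{step} with data $\bu_0$ we mean a triple $(v,U,\tilde v)$ as follows.
The function $v$ is admissible, $U\in C_TH^s$ solves \eqref{Ueq} with $U(0)=(u_0,w_0)$, and
\[
(i\pa_t+\beta\Delta)\tilde v=-(\na\cdot\ove w)u,\qquad\tilde v(0)=v_0 .
\]
A step with $\tilde v=v$ is a solution of \eqref{CC}.

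\begin{prop}\label{step}
Let $B\ge C_1R$ with $C_1=C_1(s,b)$ large, and let $T$ be small in terms of $B$.
Every step with $\|\bu_0\|_{\ch^s}\le R$ satisfies $\|U\|_{s,v}\le B$ and $\|\tilde v\|_s\le B$.
For $\sigma\ge s$,
\begin{equation}\label{high}
\|P_NU\|_{X_N[v]}+\|P_N\tilde v\|_{X_\beta}\les\|P_N\bu_0\|_{L^2}+N^{-\sigma-\delta}(\|U\|_{\sigma,v}+\|v\|_\sigma).
\end{equation}
Two such steps satisfy
\begin{multline}\label{diff}
\|P_N(U-U')\|_{X_N[v]}+\|P_N(\tilde v-\tilde v')\|_{X_\beta}\\
\les\|P_N(\bu_0-\bu_0')\|_{L^2}+N^{-\delta}\big(\|\bu_0-\bu_0'\|_{L^2}+T^\delta\|v-v'\|_0\big).
\end{multline}
\end{prop}
\begin{proof}
We first check that $\|U\|_{s,v}$ and $\|U-U'\|_{0,v}$ are finite.
Let $Z$ be $U$ or $U-U'$, so that $Z\in C_TH^s\cap C^1_TH^{s-2}$.
Since $\|v_{[N]}\|_{L^\infty}\les N$, the function $(S_N^v)^{-1}P_NZ$ is $O(N^{-s})$ in $L^2(I;L^2)$ and $O(N^{2-s})$ in $H^1(I;L^2)$.
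Interpolation gives $\|Z\|_{s-2b,v}<\infty$, and $s-2b\ge-s$.
By \eqref{lin}, \eqref{FN}, and \eqref{n1}, the index can be raised by $\delta$ at a time until we reach $\|U\|_{s,v}<\infty$.
For the difference we use
\begin{equation}\label{deq}
(i\pa_t+\Delta-\cA(v))(U-U')=\cA(v-v')U'
\end{equation}
and \eqref{n2} as well, and reach the index $0$.

Now \eqref{lin} and \eqref{n1} give $\|U\|_{s,v}\le B/2+CT^\delta\|U\|_{s,v}$, hence $\|U\|_{s,v}\le B$.
Then \eqref{n3} gives $\|\tilde v\|_s\le B/2+CT^\delta B^2\le B$.
The same estimates at the index $\sigma$ give \eqref{high}.

By \eqref{deq}, \eqref{n1}, \eqref{n2}, and \eqref{n3} with $\sigma=0$, the left side of \eqref{diff} is
\[
\les\|P_N(\bu_0-\bu_0')\|_{L^2}+T^\delta N^{-\delta}\big(\|U-U'\|_{0,v}+\|v-v'\|_0\big).
\]
Taking the supremum in $N$ and absorbing, we get $\|U-U'\|_{0,v}\les\|\bu_0-\bu_0'\|_{L^2}+T^\delta\|v-v'\|_0$.
Substituting this bound back proves \eqref{diff}.
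\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $B=C_1R$ and $T$ small.
Consider first $\bu_0\in\ch^\infty$.
Starting from $v^0=e^{it\beta\Delta}v_0$, we define steps $(v^n,U^n,v^{n+1})$ with data $\bu_0$.
All iterates lie in $C_TH^\infty$, and each $v^n$ is admissible by Proposition \ref{step}.
We apply \eqref{high} repeatedly, raising the index by at most $\delta$ each time.
This bounds $\|U^n\|_{\sigma,v^n}+\|v^n\|_\sigma$ uniformly in $n$, in terms of $\sigma$, $R$, and $\|\bu_0\|_{\ch^\sigma}$.

By \eqref{diff}, $\|v^{n+2}-v^{n+1}\|_0\le\frac12\|v^{n+1}-v^n\|_0$, and $(U^n,v^n)$ converges in $C_TL^2$.
By interpolation it converges in $C_TH^\infty$ to a solution.
This solution obeys
\begin{equation}\label{tail}
\|P_NU\|_{L^\infty_TL^2}+\|P_Nv\|_{X_\beta}\le C\|P_N\bu_0\|_{L^2}+C_\sigma N^{-\sigma-\delta}\qquad(\sigma\ge s),
\end{equation}
where $C_\sigma$ depends only on $\sigma$, $R$, and an upper bound for $\|\bu_0\|_{\ch^\sigma}$.
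For two solutions, \eqref{diff} gives first $\|v-v'\|_0\les\|\bu_0-\bu_0'\|_{L^2}$, and then \eqref{lip} by square summation in $N$.

Let a sequence of smooth data in the ball converge in $\ch^s$.
The solutions converge in $C_TL^2$ by \eqref{lip}.
By \eqref{tail} their high frequency tails in $C_T\ch^s$ are uniformly small, so they converge in $C_T\ch^s$.
The limit is a solution which still satisfies \eqref{lip} and \eqref{tail}.
In particular $v\in X^{s,b}_T$.
The same argument, now for arbitrary data in the ball, proves continuity of the flow map.
Persistence of regularity follows from \eqref{tail}.

Finally, take two solutions with the same data and with $v,v'\in X_T^{s,b}$.
We may decrease $b$, and enlarge $R$ and $B$, so that Proposition \ref{step} applies on every sufficiently short subinterval.
Then \eqref{diff} shows that the solutions agree on one such subinterval after another.
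\end{proof}

\begin{rem}\label{uncond}
Let $s>\frac{d+1}2$, and let $\bu\in C_T\ch^s$ be any solution.
Then $(\na\cdot\ove w)u\in C_TH^{s-1}$, so $v\in X_T^{s-b,b}$ by interpolation.
Since $s-b>s_d$ for $b$ close to $\frac12$, uniqueness holds in the whole space $C_T\ch^s$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{global}]
Smooth solutions conserve $2\|u\|_{L^2}^2+\|v\|_{L^2}^2+\|w\|_{L^2}^2$ and
\[
\|\na u\|_{L^2}^2+\beta\|\na v\|_{L^2}^2+\|\na w\|_{L^2}^2-2\operatorname{Re}\int(\ove u\cdot v)\,\na\cdot w\,dx .
\]
By Theorem \ref{main} (ii), so do $\ch^1$ solutions.
Here $\beta>0$, and the cubic term is $O(\|\bu\|_{L^2}^{2-d/2}\|\na\bu\|_{L^2}^{1+d/2})$ by the Gagliardo--Nirenberg inequality.
For $d=1$ this bounds the $\ch^1$ norm for all time.
For $d=2,3$ it does so under the smallness condition, by a continuity argument when $d=3$.
It remains to iterate Theorem \ref{main} with $s=1$.
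\end{proof}

\section{Nonlinear estimate}
All three nonlinear terms are dual to the form
\[
\cT(f_1,f_2,f_3)=\int_I\int_{\R^d}(\ove{f_1}\cdot f_2)\,\na\cdot f_3\,dx\,dt .
\]
Indeed, $\int_I\langle\cA(z)U,U'\rangle\,dt=-\cT(u',z,w)-\ove{\cT(u,z,w')}$.
For dyadic $N_1,N_2,N_3$ with maximum $N$ and minimum $M$, put
\[
\cC=\begin{cases}(N/M)^aM^s&\text{if }N_2=M,\\ M^s&\text{otherwise.}\end{cases}
\]
We only need triples whose two largest members are comparable, since $\cT$ vanishes otherwise.
For these,
\begin{equation}\label{Cb}
1\le\cC\les\min\{N_1,N_3\}^s .
\end{equation}
The next proposition is proved in Section 6.

\begin{prop}\label{tri}
Let $v,v'$ be admissible and $\|g_j\|_{H^b_t}\le1$.
Let $f_1$ be the $u$-component of $\tilde P_{N_1}S^v_{N_1}g_1$, let $f_2=\tilde P_{N_2}e^{it\beta\Delta}g_2$, and let $f_3$ be the $w$-component of $\tilde P_{N_3}S^{v'}_{N_3}g_3$.
Then
\[
|\cT(f_1,f_2,f_3)|\les N^{-\delta_0/2}\,\cC .
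\]
\end{prop}

A spatial translate of an admissible function is admissible.
Hence the estimate also holds when the $f_j$ are translated separately.

\begin{proof}[Proof of Lemma \ref{nonlin}]
Suppose that one of the $g_j$, say $g$, is only normalized in $H^{1-b}_t$.
Bernstein's inequality gives
\begin{equation}\label{triv}
|\cT|\les T^{1/2}N^{d/2+1}\|g\|_{L^2_{t,x}}.
\end{equation}
Split $g$ at the temporal frequency $N^{2d+8}$.
The high part has $L^2$ norm at most $N^{-d/2-2}$, and we apply \eqref{triv} to it.
The low part has $H^b_t$ norm $\les N^{(2d+8)(2b-1)}\le N^{\delta_0/8}$ if $b$ is close to $\frac12$, and we apply Proposition \ref{tri}.
Thus $|\cT|\les N^{-3\delta_0/8}\cC$.
A geometric mean with \eqref{triv} yields, for small $\delta$,
\begin{equation}\label{tri2}
|\cT|\les T^\delta N^{-\delta_0/4}\,\cC .
\end{equation}
The negative power of the largest frequency makes all dyadic sums below converge and leaves a factor (output frequency)$^{-\delta}$.

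Estimates \eqref{n2} and \eqref{n3} follow from \eqref{tri2} and \eqref{Cb}.
For \eqref{n3} one also uses $N_2\les\max\{N_1,N_3\}$.

For \eqref{n1}, let $N$ now denote the output frequency, and write
\[
F_N(v,U)=[P_N,\cA(v_{[N]})]U+P_N\cA(v-v_{[N]})U .
\]
Consider the contributions of $P_{N_2}v$ and $P_{N'}U$.
In the commutator we have $N'\sim N$.
If $\psi_N$ is the kernel of $P_N$, then
\[
[P_N,\cA(z)]U=\int\psi_N(y)\,\cA(z(\cdot-y)-z)\,U(\cdot-y)\,dy .
\]
So the contribution is an average of terms $\cA(N^{-1}\pa_jP_{N_2}v)P_{N'}U$ with translated factors.
We gain $N_2/N$, and $(N_2/N)\cC\les N_2^s$, which is acceptable.

In the second term we have $N_2>\nu_N/100$.
Therefore $\cC\les N^{2\vep}M^s$, where $M=\min\{N,N',N_2\}$, and $2\vep\le\delta_0/8$.
It remains to observe that $N^\sigma M^s\les N_2^s(N')^\sigma$ if $|\sigma|\le s$, while $N^\sigma M^s\les N_2^s(N')^\sigma+N_2^\sigma(N')^s$ if $\sigma>s$.
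\end{proof}

\section{Multilinear estimates}
\subsection{Packets and carriers}
Let $\kappa\in\{1,\beta\}$.
The constant $C_*$ below is fixed, and is determined in Subsection \ref{flow}.

\begin{dfn}
Let $\xi_0\in\nu\Z^d$ with $|\xi_0|\les N$.
Let $f\in C^1(\R;L^2)$ vanish for $|t|\ge2$ and have spatial Fourier support in $\xi_0+[-\nu,\nu]^d$.
We call $f$ an \emph{$N$-packet of size $m$} with velocity $c_f=2\kappa\xi_0$ if, for every $\theta\in[\theta_0,\nu]$, there are $r_q,g_q$ ($q\in\theta\Z^d$) such that
\begin{gather*}
(\pa_t+2\kappa q\cdot\na)|\Pi_q^\theta f|^2=\na\cdot r_q+g_q,\\
|r_q|\le C_*\theta\,k_\theta*|\Pi_q^\theta f|^2,\qquad\sum_q\|g_q\|_{L^1_{t,x}}\le m(N/\theta)^a .
\end{gather*}
A \emph{carrier} with velocity $c$ is a function $\varrho\ge0$ on $\R^{1+d}$ such that
\[
\int\varrho(t,x)\,dx\le1,\qquad(\pa_t+c\cdot\na)\varrho=\na\cdot r,\qquad|r|\les\nu\varrho .
\]
We then write $W_M=(k_M*\varrho)^{1/2}$.
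\end{dfn}

Both notions are invariant under spatial translations.
Convex combinations of space-time translates of a carrier are carriers.

Let $f$ be a packet and $\vt\le\theta\le\mu$, and let $E\subset\theta\Z^d$ lie within distance $O(\mu)$ of a point $\zeta$.
Then $\rho=\sum_{q\in E}k_\vt*|\Pi_q^\theta f|^2$ satisfies
\begin{equation}\label{trans}
(\pa_t+2\kappa\zeta\cdot\na)\rho=\na\cdot r+g,\quad|r|+\vt^{-1}|\na r|\les\mu\rho,\quad\|g\|_{L^1}\le\sum_{q\in E}\|g_q\|_{L^1}.
\end{equation}
Integrating in $x$, we also have $\sup_t\|\rho(t)\|_{L^1}\le\|g\|_{L^1}$.
When $\vt=\theta=\mu=\nu$, $\zeta=\xi_0$, and $E$ contains all $q$ with $\Pi_q^\nu f\ne0$, we denote this density by $\rho_f$.
Thus $|f|^2\les\rho_f$, and the source of $\rho_f$ has norm at most $mK^2$.

\begin{lem}\label{carrier}
Let $h$ be an $M$-packet of size $O(1)$, where $M\les N$.
There is a carrier $\varrho$ with velocity $c_h$ such that $|h|^2\les K^2\varrho$.
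Consequently $|h|\les KW_{\nu_M}$.
\end{lem}
\begin{proof}
Let $g=g_+-g_-$ be the source of $\rho_h$.
Add to $\rho_h$ the nonnegative function
\[
\int_{-\infty}^tg_-(t',x-(t-t')c_h)\,dt'+\int_t^\infty g_+(t',x-(t-t')c_h)\,dt' .
\]
This cancels the source and leaves the flux unchanged.
The sum has mass $O(K^2)$, and we normalize it.
\end{proof}

We say that $F$ is \emph{subordinate to $f$ at scale $\vt$} if $F=\sum_{q\in\vt\Z^d}F_q$, where $\widehat{F_q}$ is supported in $q+[-\vt,\vt]^d$ and $|F_q|^2\les k_\vt*|\Pi_q^\vt f|^2$.
The packet $f$ itself has this property at every scale.
The aim of this section is the following result.

\begin{prop}\label{weight}
Let $f$ be an $N$-packet of size $m$, and let $\varrho$ be a carrier with velocity $c$, where $|c-c_f|\sim N$.
For $1\le M\les N$,
\begin{align}
\iint W_M^2|f|^2\,dx\,dt&\les mK^CM^{d-1}N^{-1},\label{wa}\\
\iint W_M|f|^2\,dx\,dt&\les mK^C\Gamma(M).\label{wb}
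\end{align}
If $\theta_0\le\vt\le M\le\nu$ and $F$ is subordinate to $f$ at scale $\vt$, then
\begin{equation}\label{wc}
\iint W_M|F|^2\,dx\,dt\les mK^C\frac M\vt\,\Gamma(M).
\end{equation}
\end{prop}

Since $W_M\les M^{d/2}$, we may assume that $N$ is large.
For the rest of this section we work in the frame moving with velocity $c_f$.
We rotate it so that the carrier has velocity $-\Lambda e_1$ with $\Lambda\sim N$; the orientation of the frequency lattices plays no role.
We write $x=(x_1,x')$.
A bar over a density or a flux denotes its integral in $x'$.

\begin{proof}[Proof of \eqref{wa}]
Let $\Psi(t,x_1)=\int_{-\infty}^{x_1}\bar\varrho(t,y)\,dy$.
Then
\begin{equation}\label{Psi}
0\le\Psi\le1,\qquad\pa_1\Psi=\bar\varrho,\qquad\pa_t\Psi=(\Lambda+O(\nu))\bar\varrho .
\end{equation}
We multiply the equation $\pa_t\bar\rho_f=\pa_1\bar r_1+\bar g$ by $\Psi$ and integrate by parts.
Since $|\bar r_1|\les\nu\bar\rho_f$ and $\nu\ll\Lambda$, we obtain
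\begin{equation}\label{inter}
\iint\bar\rho_f\,\bar\varrho\,dx_1\,dt\les N^{-1}\|g\|_{L^1}\le mK^2N^{-1}.
\end{equation}
Now $\sup_{x'}W_M^2\les M^{d-1}\int W_M^2\,dx'$, and $W_M^2$ is a carrier.
Hence \eqref{wa} follows from \eqref{inter}.
\end{proof}

\subsection{A Loomis--Whitney inequality with sources}
Fix a nonnegative $\chi_0\in C_c^\infty(\R^3)$ which is at least $1$ on $|y|\le10$ and is supported in $|y|\le20$.
Given $R_0>0$, put $R_j=K^jR_0$.
For a function $\rho$ on $\R^3$ let $\rho^{(j)}$ be its convolution in $\R^3$ with $R_j^{-3}\chi_0(\cdot/R_j)$ if $j\ge0$, and let $\rho^{(-1)}=\rho$.

\begin{lem}\label{LW}
Let $K\ge20$.
Let $\rho_1,\rho_2,\rho_3\ge0$ be locally Lipschitz functions on $\R^3$ such that
\[
\pa_i\rho_i=\na\cdot r_i+g_i,\qquad|r_i|\les K^{-1}\rho_i,\qquad|\na\cdot r_i|\les R_0^{-1}\rho_i,\qquad g_3=0 .
\]
Put $J_j=\int(\rho_1^{(j)}\rho_2^{(j)}\rho_3^{(j)})^{1/2}$.
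Then, with a constant independent of $K$ and $j\ge0$,
\[
J_{j-1}\les J_j+\sum_{i=1,2}\Big(R_j\|g_i\|_{L^1}\int\rho_{3-i}^{(j-1)}\rho_3^{(j-1)}\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
Tile $\R^3$ by cubes $Q$ of side $R=R_j$, and let $Q^*$ be the concentric cube of side $3R$.
Put $\mu_i=\int_{Q^*}\rho_i$ and $\mu_i'=\int_{Q^*}|g_i|$.
Then
\begin{equation}\label{face}
\int_Q\rho_i^{(j-1)}\les\mu_i,\qquad\int_Q|\pa_i\rho_i^{(j-1)}|\les R^{-1}\mu_i+\mu_i' .
\end{equation}
For $j=0$ the second bound comes from the hypothesis on $\na\cdot r_i$.
For $j\ge1$ we put the divergence on the mollifier, which costs $K/R$, and use $|r_i|\les K^{-1}\rho_i$.

Suppose that $R\mu_i'\le\mu_i$ for $i=1,2$; for $i=3$ this is automatic.
By \eqref{face} and the fundamental theorem of calculus, $\rho_i^{(j-1)}$ is bounded on $Q$ by a function $G_i$, independent of $y_i$, whose integral over a face of $Q$ is $O(R^{-1}\mu_i)$.
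The Loomis--Whitney inequality $\int_{\R^3}(G_1G_2G_3)^{1/2}\le\prod_i\|G_i\|_{L^1(\R^2)}^{1/2}$ gives
\[
\int_Q\prod_i(\rho_i^{(j-1)})^{1/2}\les R^3\prod_i(R^{-3}\mu_i)^{1/2}\le\int_Q\prod_i(\rho_i^{(j)})^{1/2}.
\]
So these cubes contribute $O(J_j)$.
On any other cube, $\int_Q\rho_i^{(j-1)}\les R\mu_i'$ for $i=1$ or $i=2$.
We apply the Cauchy--Schwarz inequality on the union of the cubes belonging to each $i$, and use the bounded overlap of the $Q^*$.
\end{proof}

The point of the lemma is that each error term contains the square root of only one source.

Let $\theta_0\le\vt\le\theta\le\nu$.
For $q\in\theta\Z^d$ put
\[
\rho_q=\sum_{|q''-q|\le C\theta}k_\vt*|\Pi^\theta_{q''}f|^2,
\]
with $C$ large.
Write $q\approx q'$ if $|q_1-q_1'|\les\theta$ and $|q-q'|\sim K\theta$.
There are no such pairs when $d=1$.

\begin{lem}\label{broad}
We have
\[
\sum_{q\approx q'}\iint W_\vt(\rho_q\rho_{q'})^{1/2}\,dx\,dt\les mK^C\vt^{(d-2)/2}(N\theta)^{-1/2}(N/\theta)^{a/2}.
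\]
\end{lem}
\begin{proof}
Only points $q,q'$ within $O(\nu)$ of $\xi_0$ contribute.
Their velocities $c_q=2\kappa(q-\xi_0)$ and $c_{q'}$ are $O(\nu)$.
For a fixed pair, choose the $x_2$-axis along the part of $c_q-c_{q'}$ orthogonal to $e_1$.
The length $D$ of that part satisfies $D\sim K\theta$ and $D\les\nu$.
Let $\rho_1,\rho_2,\rho_3$ be the integrals of $\rho_q,\rho_{q'},W_\vt^2$ in $z=(x_3,\dots,x_d)$.
Since $\sup_zW_\vt^2\les\vt^{d-2}\rho_3$,
\begin{equation}\label{proj}
\int W_\vt(\rho_q\rho_{q'})^{1/2}\,dz\les\vt^{(d-2)/2}(\rho_1\rho_2\rho_3)^{1/2}.
\end{equation}

Introduce coordinates by $x_j=tc_{q,j}+Dy_j$, $j=1,2$.
By \eqref{trans} and the equation of the carrier, $\rho_1,\rho_2,\rho_3$ are transported along
\[
\pa_t,\qquad\pa_t-\pa_{y_2},\qquad(D/\Lambda)\pa_t-\pa_{y_1},
\]
respectively.
The fluxes are $O(\theta/D)\rho_1$, $O(\theta/D)\rho_2$, and $O(\nu/\Lambda)\rho_3$, so all are $O(K^{-1})\rho_i$.
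Their divergences are $O(N^2)\rho_i$, and $\rho_3$ has no source.
The three vectors have bounded entries and determinant $\pm1$.
After a linear change of variables, Lemma \ref{LW} therefore applies with $R_0=N^{-2}$.
Its conclusion is unchanged if the measure is multiplied by a constant, so we use $dt\,dx_1\,dx_2$.

Let $n\les1/\vep$ be the first index with $R_n\ge1$.
Since $\|\rho_1\|_{L^1}\les\|g_1\|_{L^1}$, the Cauchy--Schwarz inequality bounds $J_n$ by a term of the same form as the errors.
After $n+1$ applications of the lemma,
\begin{equation}\label{iter}
\int(\rho_1\rho_2\rho_3)^{1/2}\les\sum_{j=-1}^n\sum_{i=1,2}\Big(R_{j+1}\|g_i\|_{L^1}\int\rho_{3-i}^{(j)}\rho_3^{(j)}\Big)^{1/2}.
\end{equation}

Let $\varrho_\vt=W_\vt^2$.
Let $\mathcal M_j$ be the mean over time translations by $|\tau|\le C'R_j$, with $C'$ large, and let $\mathcal M_{-1}$ be the identity.
We claim that
\begin{equation}\label{claim}
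R_{j+1}\int\rho_{3-i}^{(j)}\rho_3^{(j)}\les KD^{-1}\iint\bar\rho_{3-i}\,\mathcal M_j\bar\varrho_\vt\,dx_1\,dt .
\end{equation}
For $j=-1$ this follows from $\sup_{x_2}\rho_3\les\vt\bar\varrho_\vt$ and $\vt D\les N^2$.
For $j\ge0$ move both mollifiers onto $\rho_3$.
The supremum in $x_2$ of the resulting function is bounded by $C(DR_j)^{-1}$ times the mean of $\bar\varrho_\vt$ over
\[
\{(t+\tau,x_1+y+\tau c_{q,1}):|\tau|\le R,\ |y|\le DR\},\qquad R=CR_j .
\]
Let $\Psi$ be the primitive of $\bar\varrho_\vt$ as in \eqref{Psi}.
Along every line of slope $O(\nu)$ it increases at a rate comparable to $\Lambda\bar\varrho_\vt$.
Hence, for each $y$,
\begin{align*}
\Lambda\int_{-R}^R\bar\varrho_\vt(t+\tau,x_1+y+\tau c_{q,1})\,d\tau
&\les\Psi(t+2R,x_1)-\Psi(t-2R,x_1)\\
&\les\Lambda\int_{-2R}^{2R}\bar\varrho_\vt(t+\tau,x_1)\,d\tau .
\end{align*}
This proves \eqref{claim}.

The function $\mathcal M_j\bar\varrho_\vt$ does not depend on the pair, and each $q$ has $O(K^d)$ partners.
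We sum \eqref{iter} over the pairs by the Cauchy--Schwarz inequality.
The sources sum to $O(mK^d(N/\theta)^a)$.
Moreover $\sum_q\rho_q\les k_\vt*\rho_f$, so \eqref{inter}, applied to the carrier $k_\vt*\mathcal M_j\varrho_\vt$, gives
\[
\sum_q\iint\bar\rho_q\,\mathcal M_j\bar\varrho_\vt\,dx_1\,dt\les mK^2N^{-1}.
\]
Together with \eqref{proj}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{weight}}
Fix a Schwartz function $\psi\ge0$ which is positive on $|x|\le2$ and has $\widehat\psi$ supported in the unit ball.
Put $\psi_{\vt,M}(x)=\vt M^{d-1}\psi(\vt x_1,Mx')$.

\begin{lem}\label{split}
Let $\theta_0\le\vt\le M\le\nu$, and let $F$ be subordinate to $f$ at scale $\vt$.
Suppose that $\omega_0\ge0$ and $k_\vt*\omega_0^2\les W_\vt^2$.
Put $\omega=\psi_{\vt,M}*\omega_0$ and $\omega^\flat=\eta(D/K\vt)\omega$.
Then $|\omega^\flat|\les K^{d/2}W_\vt$, and
\[
\Big|\iint(\omega-\omega^\flat)|F|^2\,dx\,dt\Big|\les mK^C(M/\vt)^{1/2}\,\Gamma(M).
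\]
\end{lem}
\begin{proof}
Write $\omega-\omega^\flat=\sum_\theta\omega_\theta$, where $\omega_\theta=(\eta(D/2K\theta)-\eta(D/K\theta))\omega$ and $\theta$ runs over the numbers $2^j\vt$, $j\ge0$, with $K\theta\le M$.
The kernel which produces $\omega_\theta$ from $\omega_0$ is a bump function of integral $O(1)$ adapted to a box $\vt^{-1}\times(K\theta)^{-1}\times\dots\times(K\theta)^{-1}$.
It is therefore $O((K\theta/\vt)^{d-1}k_\vt)$, and the Cauchy--Schwarz inequality gives
\[
|\omega_\theta|\les(K\theta/\vt)^{(d-1)/2}W_\vt .
\]
The bound for $\omega^\flat$ is obtained in the same way.

The Fourier support of $\omega_\theta$ lies in $\{|\xi_1|\le\vt,\ |\xi|\sim K\theta\}$.
Hence, if we expand $F=\sum_q\Pi_q^\theta F$, only pairs $q\approx q'$ contribute to $\int\omega_\theta|F|^2\,dx$.
Only the $F_{q''}$ with $|q''-q|\les\theta$ enter $\Pi_q^\theta F$.
Applying the two inequalities in \eqref{orth} at scale $\vt$, we find $k_\vt*|\Pi_q^\theta F|^2\les\rho_q$.
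Since $W_\vt\sim k_\vt*W_\vt$, Lemmas \ref{broad} and \ref{expo} yield
\begin{align*}
\Big|\iint\omega_\theta|F|^2\Big|&\les(K\theta/\vt)^{(d-1)/2}\sum_{q\approx q'}\iint W_\vt(\rho_q\rho_{q'})^{1/2}\\
&\les mK^C(\theta/\vt)^{1/2}N^{-1/2}\theta^{(d-3)/2}(N/\theta)^{a/2}\le mK^C(\theta/\vt)^{1/2}\Gamma(\theta).
\end{align*}
Now sum in $\theta$.
\end{proof}

\begin{proof}[Proof of \eqref{wb}]
Put $\mathcal I(M)=\sup_y\iint W_M(t,x+y)|f|^2\,dx\,dt$.
If $M\le K^2\theta_0$, the desired bound follows from \eqref{wa}, $\|f\|_{L^2_{t,x}}^2\les mK^2$, and Lemma \ref{expo}.
If $M>\nu$, we use $W_M\les K^dW_\nu$.
For $K^2\theta_0<M\le\nu$ we shall prove
\begin{equation}\label{rec}
\mathcal I(M)\les\mathcal I(M/K)+mK^C\Gamma(M).
\end{equation}
The first term carries no power of $K$, and at most $1/\vep$ iterations are needed.
So \eqref{rec} implies \eqref{wb}.

Replacing $\varrho$ by a translate, we may take $y=0$.
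Put $\vt=M/K^2$ and $\rho=\sum_qk_M*|\Pi_q^Mf|^2$, so that $|f|^2\les\rho\les k_M*|f|^2$.
By \eqref{trans} and the equation of the carrier,
\[
|\pa_t\rho|\le C\nu M\rho+|g|,\qquad|(\pa_t-\Lambda\pa_1)W_M^2|\les\nu MW_M^2,
\]
where $\|g\|_{L^1}\le m(N/M)^a$.
Let $\tau_0=(\Lambda\vt)^{-1}\sim(\nu M)^{-1}$.
For $|\tau|\le\tau_0$, Gronwall's inequality gives
\begin{gather*}
\rho(t,x)\les\rho(t+\tau,x)+\int_{|t'-t|\le\tau_0}|g(t',x)|\,dt',\\
W_M(t,x)\sim W_M(t+\tau,x-\Lambda\tau e_1).
\end{gather*}
We multiply these, integrate, shift the time variable, and take the mean in $\tau$.
This replaces $W_M$ by its mean over a segment of length $2/\vt$ in the direction $e_1$, which is $O(\omega)$ with $\omega=\psi_{\vt,M}*W_M$.
Since $k_M*\omega\les\omega$, we obtain
\[
\iint W_M|f|^2\les\iint\omega|f|^2+\tau_0M^{d/2}m(N/M)^a .
\]
The last term is $\les mK^2N^{-1/2}M^{(d-3)/2}(N/M)^{a/2}\le mK^2\Gamma(M)$.

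Apply Lemma \ref{split} with $\omega_0=W_M$ and $F=f$.
The part $\omega-\omega^\flat$ contributes $O(mK^C\Gamma(M))$.
Finally,
\[
|\omega^\flat|\les\psi_{\vt,M}*k_{M/K}*W_M\les\psi_{\vt,M}*W_{M/K}.
\]
The right side is an average of translates of $W_{M/K}$, and contributes $O(\mathcal I(M/K))$.
This proves \eqref{rec}.
\end{proof}

\begin{proof}[Proof of \eqref{wc}]
Let
\[
\omega_0(t,x)=\Big(\vt\int_{|y|\le1/\vt}W_M^2(t,x+ye_1)\,dy\Big)^{1/2}.
\]
Then $k_\vt*\omega_0^2\les W_\vt^2$.
Also $\omega_0(t,\tilde x)\gtrsim(\vt/M)^{1/2}W_M(t,x)$ whenever $|\tilde x_1-x_1|\le1/\vt$ and $|\tilde x'-x'|\le1/M$.
Hence $W_M\les(M/\vt)^{1/2}\psi_{\vt,M}*\omega_0$, and Lemma \ref{split} gives
\[
\iint W_M|F|^2\les K^{d/2}(M/\vt)^{1/2}\iint W_\vt|F|^2+mK^C(M/\vt)\Gamma(M).
\]
By \eqref{orth}, $k_\vt*|F|^2\les k_\vt*|f|^2$.
So $\iint W_\vt|F|^2\les\iint W_\vt|f|^2$, and \eqref{wb} completes the proof.
\end{proof}

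\section{Estimate for the paradifferential flow}
\subsection{Construction of packets}\label{flow}
\begin{prop}\label{pack}
Let $v$ be admissible and $\|\phi\|_{L^2}\le1$.
Let $\xi_0\in\nu\Z^d$ satisfy $\langle\xi_0\rangle\sim N$.
Then $\Pi_{\xi_0}^\nu S_N^v(t)\phi$ and $\Pi_{\xi_0}^\nu e^{it\beta\Delta}\phi$ agree on $I$ with $N$-packets of size $O(1)$, with $\kappa=1$ and $\kappa=\beta$ respectively.
\end{prop}
\begin{proof}
We treat $S_N^v$.
The free case is the same computation without potential.

Extend $P_Mv$ to all times as $v_M=\tilde P_Me^{it\beta\Delta}g_M$ with $\|g_M\|_{H^b_t}\les M^{-s}$.
All sums in $M$ are restricted to $M\le\nu/100$.
By Fourier inversion in time, $M^sv_M$ is an average of functions $e^{i\lambda t}h$, where $h$ is a free wave of unit norm and frequency $O(M)$.
For such $h$, the density $k_M*|h|^2$ is a carrier with velocity $0$.
Put $v_M^*=(k_M*|v_M|^2)^{1/2}$.
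By Minkowski's inequality, Proposition \ref{weight} holds with $M^sv_M^*$ in place of $W_M$, for every packet with $|c_f|\sim N$.

Let $U$ be the global solution of \eqref{Ueq} with potential $\sum_Mv_M$ and $U(0)=\phi$.
Take $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[0,1]$, and put $f^\xi=\chi\Pi_\xi^\nu U$ for $\xi\in\nu\Z^d$.
Fix $\xi$ with $\langle\xi\rangle\sim N$, and fix $\theta\in[\theta_0,\nu]$.
Write $f=f^\xi$, $f_q=\Pi_q^\theta f$, $Q_q=\Pi_q^\theta\Pi_\xi^\nu$, and $V=\sum_{M\le\theta}v_M$.
Then
\begin{equation}\label{fq}
(i\pa_t+\Delta-\cA(V))f_q=i\chi'Q_qU+\sum_{M\le\theta}[Q_q,\cA(v_M)]\tilde f+\sum_{M>\theta}Q_q\cA(v_M)\tilde f,
\end{equation}
where $\tilde f=\sum_{|\xi'-\xi|\le C\nu}f^{\xi'}$.
Let $G_q$ denote the right side.
By \eqref{sym},
\[
(\pa_t+2q\cdot\na)|f_q|^2=\na\cdot r_q+g_q,\qquad g_q=2\im(\ove{f_q}\cdot G_q),
\]
with
\[
|r_q|\les|f_q||(\na-iq)f_q|+|V||f_q|^2 .
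\]
Since $s>\frac d2-1$, we have $\|V\|_{L^\infty}\les\theta$.
By \eqref{bern}, $r_q$ satisfies the bound in the definition of a packet, and this fixes $C_*$.

Trivially $\sum_q\|g_q\|_{L^1}\les N^{d+2}$.
So $f^\xi$ is a packet of size $O(N^{d+2})$, and we may assume that $N$ is large.
Suppose that all $f^{\xi'}$ with $|\xi'-\xi|\le C\nu$ are packets of size $m$.
We estimate the contributions of the three terms in \eqref{fq} to $\sum_q\|g_q\|_{L^1}$.
The first contributes $O(1)$.

Let $M\le\theta$.
The kernel of $Q_q$ decays rapidly at scale $\theta^{-1}$, and
\[
|v_M(x-y)-v_M(x)|\les M|y|\langle My\rangle^{d+1}v_M^*(x).
\]
Only frequencies of $\tilde f$ within $O(\theta)$ of $q$ enter the commutator, and the derivative in $\cA$ costs $N$.
Therefore
\[
|[Q_q,\cA(v_M)]\tilde f|\les N\frac M\theta\,v_M^*\Big(\sum_{|q'-q|\les\theta}k_\theta*|\Pi_{q'}^\theta\tilde f|^2\Big)^{1/2}.
\]
By \eqref{orth} and \eqref{wb}, the contribution is
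\[
\les N\frac M\theta\iint v_M^*(|f|^2+|\tilde f|^2)\les mK^C\frac M\theta\,NM^{-s}\Gamma(M).
\]

Let $M>\theta$.
Let $\epsilon_q(t,x)$ be the sign of $\im(\ove{f_q}\cdot Q_q\cA(v_M)\tilde f)$, and put $F=\sum_qQ_q(\epsilon_qf_q)$.
The contribution equals $2\im\iint\ove F\cdot\cA(v_M)\tilde f$, and $F$ is subordinate to $f$ at scale $\theta$.
We integrate by parts in the $w$-component and use $|\na F|\les Nk_\nu*|F|$, and likewise for $\tilde f$.
By \eqref{wb} and \eqref{wc}, the contribution is
\[
\les N\Big(\iint v_M^*|\tilde f|^2\Big)^{1/2}\Big(\iint v_M^*|F|^2\Big)^{1/2}\les mK^C\Big(\frac M\theta\Big)^{1/2}NM^{-s}\Gamma(M).
\]

We have $NM^{-s}\Gamma(M)=N^{-\delta_0}(N/M)^a$ and $\frac12\le a\le1$.
Summing in $M$, we obtain
\[
\sum_q\|g_q\|_{L^1}\les1+mK^CN^{-\delta_0}(\log 2N)(N/\theta)^a .
\]
Thus $f^\xi$ has size $O(1+mN^{-\delta_0/2})$.
Let $m_j$ be the infimum of the common sizes of the $f^\xi$ with $|\xi-\xi_0|\le Cj\nu$.
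For bounded $j$ and large $N$ these points satisfy $|\xi|\sim N$, so
\[
m_j\les1+N^{-\delta_0/2}m_{j+1},\qquad m_j\les N^{d+2}.
\]
After $O(d/\delta_0)$ iterations we get $m_0\les1$.
\end{proof}

\subsection{Proof of Proposition \ref{tri}}
We may assume that $N$ is large.
Apply Fourier inversion in time to $g_j$, decompose in frequency by the $\Pi_\xi^{\nu_{N_j}}$, and regard $\tilde P_{N_j}$ as an average of translations.
By Proposition \ref{pack}, each of $f_1$, $f_2$, and $N_3^{-1}\na\cdot f_3$ is then $K^C$ times an average of functions $e^{i\lambda t}h_j$.
Here $h_j$ consists of components of an $N_j$-packet of size $O(1)$ centered at a point $\xi_j$ with $\langle\xi_j\rangle\sim N_j$.
Only triples with $\xi_1=\xi_2+\xi_3+O(\nu)$ contribute to $\cT$.
The three velocities are $2\xi_1$, $2\beta\xi_2$, and $2\xi_3$.
Fix a small constant $c_0=c_0(\beta)$.

\medskip\noindent
(I) \emph{A bound valid in all cases.}
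There is an index $i$ with $N_i\sim M$ such that the other two frequencies are comparable to $N$, and the other two velocities are at distance $\sim N$ from the $i$th.
If $M\le c_0N$, take the index of the lowest frequency.
Otherwise $|\xi_1-\xi_3|\gtrsim N$, and we take whichever of $2\xi_1$, $2\xi_3$ is farther from $2\beta\xi_2$.
By Lemma \ref{carrier} and \eqref{wb},
\[
\iint|h_1||h_2||h_3|\le\prod_{j\ne i}\Big(\iint|h_i||h_j|^2\Big)^{1/2}\les K^C\Gamma(M).
\]
Hence
\[
|\cT|\les K^CN^{-\delta_0}N_3N^{a-1}M^{s-a}.
\]
This proves the proposition if $N_2=M$, if $N_3=M$, or if $M>c_0N$.

\medskip\noindent
(II) \emph{The case $N_1=M\le c_0N$.}
Here we use $\beta\ne-1$.
Since $\xi_2+\xi_3=O(c_0N)$, the three velocities are pairwise at distance $\sim N$.
Let $P=\eta(D/4M)$.
We have $|h_1|^2\les k_M*|h_1|^2$ and $|P(h_2h_3)|^2\les(k_M*|h_2|^2)(k_M*|h_3|^2)$, and $P(h_2h_3)=0$ unless $\xi_2+\xi_3=O(c_0N)$.
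So Lemma \ref{carrier} and \eqref{wa} give
\begin{equation}\label{bil}
\|\ove{f_1}f_2\|_{L^2}+\|\ove{f_1}f_3\|_{L^2}+\|P(f_2f_3)\|_{L^2}\les K^CM^{(d-1)/2}N^{-1/2}=:L .
\end{equation}
The norms are taken on $I\times\R^d$, for any products of components, and the factors may be translated.

Split each $g_j$ at the temporal frequency $N^2$.
The high part has $L^2_{t,x}$ norm at most $N^{-1}$.
By \eqref{bil}, the terms containing a high part contribute $O(L)$ to $\cT$.

So assume that all $g_j$ have temporal frequency at most $N^2$.
Let $E_j=(i\pa_t+\kappa_j\Delta)f_j$, where $(\kappa_1,\kappa_2,\kappa_3)=(1,\beta,1)$.
The term of $E_j$ containing $\pa_tg_j$ is $O(N)$ in $L^2$.
For $j=1,3$ there is also the term containing the potential.
By Proposition \ref{pack} and \eqref{wa}, its norm is
\[
\les K^CN_j\sum_{M'\le N_j}(M')^{(d-1)/2-s}N_j^{-1/2}\les K^CN_j .
\]
Thus $\|E_j\|_{L^2(I\times\R^d)}\les K^CN$.

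On the set of interacting frequencies $\zeta_1=\zeta_2+\zeta_3$, the function
\[
\Omega=|\zeta_1|^2-\beta|\zeta_2|^2-|\zeta_3|^2=-(1+\beta)|\zeta_3|^2+O(c_0N^2)
\]
has size $N^2$.
Therefore $\zeta_3/\Omega$ agrees there with the Fourier transform, in $(\zeta_1,\zeta_3)$, of a function with $L^1$ norm $O(N^{-1})$.
With hats denoting spatial Fourier transforms at $\zeta_1,\zeta_2,\zeta_3$,
\[
\Omega\,\ove{\hat f_1}\hat f_2\hat f_3=-i\pa_t\big(\ove{\hat f_1}\hat f_2\hat f_3\big)-\ove{\hat E_1}\hat f_2\hat f_3+\ove{\hat f_1}\hat E_2\hat f_3+\ove{\hat f_1}\hat f_2\hat E_3 .
\]
We divide by $\Omega$ and insert this identity in $\cT$.
The boundary terms are $O(N^{-1}M^{d/2})$ by Bernstein's inequality.
The other terms are $O(K^CL)$ by \eqref{bil}.
Altogether,
\[
|\cT|\les K^C(M/N)^{1/2}M^{d/2-1}\le K^CN^{-\delta_0}M^s .
\]
This completes the proof of Proposition \ref{tri}, and hence of Theorem \ref{main}. \qed

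\appendix
\section{The optimality of the exponent}
We prove Theorem \ref{sharp} by contradiction.
Suppose that $R,T,C_0$ exist, and denote the flow by $\Phi_t$.
We may assume $T\le1$.
We may also assume $s\ge0$, since increasing $s$ shrinks the ball.

If $d\ge4$, then $\|\lambda\bu_0(\lambda\cdot)\|_{\ch^s}\to0$ as $\lambda\to\infty$, while the constant in \eqref{lip} is invariant under scaling.
So the assumed property holds for all smooth data, and we may take $s=0$.
Put $\mu=\frac15$ in this case, and $\mu=(2s_d+5-d)^{-1}$ if $d\le3$.
For $d\le3$ we have $(2s_d-1)(2s_d+5-d)=d-1$.
Hence, in all cases,
\begin{equation}\label{mu}
0\le s<1,\quad0<\mu<\tfrac13,\quad\mu(2s+5-d)<1,\quad2s-1<\mu(d-1).
\end{equation}

\subsection{Stability of approximate solutions}
Let $\ba\in C^1(I;\ch^\infty)$ satisfy $\|\ba(t)\|_{\ch^s}\le R/2$, and suppose that it solves \eqref{CC} up to an error $\mathbf e$.
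Then
\begin{equation}\label{stab}
\|\ba(T)-\Phi_T\ba(0)\|_{L^2}\le C_0\|\mathbf e\|_{L^1_TL^2}.
\end{equation}
To see this, put $t_j=jT/n$.
By the proof of Theorem \ref{main}, the solutions starting from the compact set $\ba(I)$ are bounded in every Sobolev norm on a common time interval.
So for large $n$, $\Phi_{T/n}\ba(t_j)$ lies in the ball of radius $R$.
Its $L^2$ distance from $\ba(t_{j+1})$ is $(T/n)\|\mathbf e(t_j)\|_{L^2}+o(1/n)$, uniformly in $j$.
We apply $\Phi_{T-t_{j+1}}$ to both points, use \eqref{lip}, sum in $j$, and let $n\to\infty$.

\subsection{A wave in a waveguide}
For scalar $u,v,z$, the triple $(ue_1,ve_1,-\na|\na|^{-1}z)$ solves \eqref{CC} if
\begin{equation}\label{scalar}
\begin{gathered}
(i\pa_t+\Delta)u+v|\na|z=0,\qquad(i\pa_t+\Delta)z+|\na|(u\ove v)=0,\\
(i\pa_t+\beta\Delta)v+u\,\ove{|\na|z}=0 .
\end{gathered}
\end{equation}
This correspondence preserves Sobolev norms and the norms of errors.

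Write $x=(x_1,x')$, and let $\Delta'$ be the Laplacian in $x'$.
Choose $0\le V\in C_c^\infty(\R^{d-1})$, $E>0$, and a real Schwartz function $\phi\ne0$ such that $(\Delta'+V)\phi=E\phi$.
For $d=1$ take $V=E=\phi=1$.
Choose a real nonzero $\chi\in C_c^\infty((-1,1))$, and $\tilde\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,3]$.

Fix a large constant $A$ and let $N\to\infty$.
Implicit constants may now depend on $A$.
Put
\[
M=N^\mu,\quad\ell=\log N,\quad h=A(N\ell)^{-1/2},\quad m=AN^{-1/2}M^{(1-d)/2},\quad y=x_1-2Nt .
\]
With $V_M=M^2V(Mx')$, define functions of $(y,x')$ by
\begin{align*}
\psi&=h\chi(y/\ell)\phi(Mx'),&
\Xi&=-\frac{\beta y}{2N}\Delta'V_M+\frac N2\int_y^\infty\psi^2\,dy',\\
\zeta&=(-\Delta'+V_M+EM^2)^{-1}(\Xi\psi),&
\varphi&=\psi+i\zeta .
\end{align*}
Let $\delta_N=\ell M^2/N+M^{-2}$.
Since $\mu<\frac13$, we have $\delta_N=o(M^{-1})$.
The functions $\psi$ and $\zeta$ are supported in $|y|\le\ell$, and there $|\Xi|\les M^2\delta_N$.
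As a function of $(y/\ell,Mx')$, $\zeta/h$ is $O(\delta_N)$ in every Schwartz seminorm.
In particular $\|\varphi\|_{L^2}\le Cm$ for large $N$, with $C$ independent of $A$.
By construction,
\begin{equation}\label{mode}
(\Delta'-EM^2)\varphi+(V_M+i\Xi)\ove\varphi=\Xi\zeta .
\end{equation}

With $\Theta=Nx_1-N^2t+EM^2t$, set $u=e^{i\Theta}\varphi$, $z=e^{i\Theta}\ove\varphi$, and $v=v_1+v_2$, where
\[
v_1=\frac1N\tilde\chi\Big(\frac{x_1}N\Big)e^{-i\beta y\Delta'/(2N)}V_M,\qquad
v_2=iN\int_0^te^{i\beta\tau\Delta'}\big[\varphi^2(y+2N\tau,\cdot)\big]\,d\tau .
\]
Then $(i\pa_t+\beta\Delta')v_1=0$ and $(i\pa_t+\beta\Delta')v_2=-Nu\ove z$.
We have $\|v_1\|_{L^2}\les M^2m$ and $\|v_1\|_{L^\infty}\les M^2/N$.
In these bounds each derivative in $x_1$ costs $M^2/N$, and each derivative in $x'$ costs $M$.

The function $v_2$ is supported in $-\ell\le x_1\le2N+\ell$.
For each $x_1$ its integrand vanishes outside a $\tau$-interval of length $\ell/N$.
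Therefore $\|v_2\|_{L^2}\les m$ and $\|v_2\|_{L^\infty}\les N^{-1}$, where derivatives in $x_1$ and $x'$ cost $\ell^{-1}$ and $M$ respectively.
Over such a $\tau$-interval, $e^{i\beta\tau\Delta'}$ changes a Schwartz profile at scale $M^{-1}$ by a relative amount $O(\delta_N)$.
This has two consequences.

First, for $\ell\le x_1\le2NT-\ell$,
\[
\|v_2(T,x_1,\cdot)\|_{L^2_{x'}}=(1+o(1))\Big\|\frac12\int_\R\psi^2\,dy\Big\|_{L^2_{x'}} .
\]
Hence, with $c>0$ independent of $A$,
\begin{equation}\label{wake}
\|v_2(T)\|_{L^2}\ge cT^{1/2}Am .
\end{equation}

Second, $Nv_2=\frac{iN}2\int_y^\infty\psi^2\,dy'+O(\delta_N)$ when $|y|\le\ell$ and $t\ge\ell/N$.
For $|y|\le\ell$, Taylor's formula also gives
\[
Nv_1=V_M-\frac{i\beta y}{2N}\Delta'V_M+O(M^2\delta_N^2).
\]
Consequently, on $|y|\le\ell$,
\begin{equation}\label{pot}
Nv-V_M-i\Xi=\begin{cases}o(1)&(t\ge\ell/N),\\ O(1)&(t\le\ell/N).\end{cases}
\end{equation}

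\subsection{Proof of Theorem \ref{sharp}}
We estimate the errors in \eqref{scalar}.
Since $\|(|\na|-N)(e^{iNx_1}f)\|_{L^2}\le\|\na f\|_{L^2}$, replacing $|\na|$ by $N$ changes them by $O((M^3/N+hM)m)=o(m)$ in $L^2$.
After this replacement, \eqref{mode} shows that the error in the first equation is $e^{i\Theta}$ times
\[
\pa_y^2\varphi+\Xi\zeta+(Nv-V_M-i\Xi)\ove\varphi .
\]
The error in the second equation is $e^{i\Theta}$ times the complex conjugate of this expression.
The three terms are $O(\ell^{-2}m)$, $O(M^2\delta_N^2m)$, and, by \eqref{pot}, $o(m)$ in $L^1_TL^2$.
The error in the third equation is $\beta\pa_1^2v$, which is $O((M^6N^{-2}+\ell^{-2})m)$ in $L^2$.

Thus
\[
\ba=(ue_1,ve_1,-\na|\na|^{-1}z)\quad\text{and}\quad\ba'=(0,v_1e_1,0)
\]
both solve \eqref{CC} up to errors $o(m)$ in $L^1_TL^2$.
Their $\ch^s$ norms are $O((N^s+M^{s+2})m)$, which tends to $0$ by \eqref{mu}.
Since $v_2(0)=0$, we have $\|\ba(0)-\ba'(0)\|_{L^2}\le Cm$ with $C$ independent of $A$.
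Now \eqref{wake}, \eqref{stab}, and \eqref{lip} give
\[
cT^{1/2}Am\le\|\ba(T)-\ba'(T)\|_{L^2}\le CC_0m+o(m).
\]
This is false if $A$ is chosen large and then $N\to\infty$. \qed

\end{document}
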